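# Degenerate two-boundary centralizer algebras for arbitrary highest weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degenerate two-boundary braid algebra $\mathcal G_k$ commutes with $\mathfrak{gl}_n$ on $M\otimes N\otimes V^{\otimes k}$. Daugherty proved that the multiplicity spaces are simple $\mathcal G_k$-modules when $M$ and $N$ are indexed by rectangles. We decompose these spaces for all finite-dimensional simple modules $M$ and $N$, all $n$, and all $k\ge1$. Each is a direct sum of copies of one simple module, which is itself a multiplicity space for some $\mathfrak{gl}_{n-r}$. The number of copies is a Littlewood–Richardson coefficient, determined by the largest Horn inequality that holds with equality. It also counts the connected components of an intersection of Schubert varieties.

## 1. Introduction

Schur–Weyl duality describes the multiplicity spaces of a tensor product as modules for an algebra with few generators. For $\mathfrak g=\mathfrak{gl}_n$ and $V=\mathbb C^n$, these modules are known to be simple in the following settings:

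1. $V^{\otimes k}$, for the symmetric group;
2. $M\otimes V^{\otimes k}$ with $M$ finite-dimensional and simple, for the graded Hecke algebra of type A [AS];
3. $M\otimes N\otimes V^{\otimes k}$ with $M$ and $N$ indexed by rectangles having at most $n$ rows in total, for the degenerate two-boundary braid algebra $\mathcal G_k$ [Da, Corollary 5.5].

The third result was carried to quantum groups by Daugherty and Ram [DR] and to $\mathfrak{gl}(n|m)$ by Zhu [Zh], again for rectangles. Those arguments use a seminormal basis, which exists because $M\otimes N$ is multiplicity free. The action of $\mathcal G_k$, however, is defined for all $M$ and $N$. This paper removes the hypothesis on their shapes.

In Section 2 we state the main result, Theorem 2.1. For $M=L(\alpha)$ and $N=L(\beta)$, the multiplicity space of $L(\lambda)$ satisfies
$$\mathcal L^\lambda\cong (D^\lambda)^{\oplus m_\lambda},\qquad m_\lambda=c^{\lambda_K}_{\alpha_I,\beta_J}.$$
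Here $D^\lambda$ is an explicit simple module, and $(I,J,K)$ indexes the largest Horn inequality that is an equality. In particular, $\mathcal L^\lambda$ is simple whenever the Horn inequalities are strict, however large the multiplicities in $M\otimes N$ are.

Factorizations of tensor product multiplicities on the faces of the Horn cone are due to Derksen and Weyman [DW], King, Tollu and Toumazet [KTT], and Roth [Ro]. The new content here is that these faces account for all reducibility under $\mathcal G_k$.

In Section 3 we show that the length of $\mathcal L^\lambda$ is the number of connected components of an intersection of three Schubert varieties. This uses the work of Mukhin, Tarasov and Varchenko on the Gaudin model [MTV1, MTV2]. Such intersections can be disconnected, as Levinson and Gillespie found for curves [Le, GL].

In Section 4 we count the components, by doing so for the quiver Grassmannian of a general representation of any acyclic quiver. In Section 5 we identify $D^\lambda$ and describe the algebra generated by $\mathcal G_k$ and the center of $\mathcal U\mathfrak g$. This algebra is the full centralizer exactly when every $m_\lambda$ is $1$. That happens for every multiplicity-free product $M\otimes N$, and for all $M$ and $N$ when $n\le3$.

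One question is only partly answered. To describe the image of $\mathcal G_k$ without the center, one must also know when $D^\lambda\cong D^\mu$. Proposition 5.2 gives a sufficient condition and proves it necessary when $\alpha$ or $\beta$ has distinct parts. We do not know whether it is always necessary.

## 2. Multiplicity spaces and Horn triples

### 2.1. Action on tensor space

Fix $k\ge1$, $\mathfrak g=\mathfrak{gl}_n$, $M=L(\alpha)$ and $N=L(\beta)$. Let $\kappa$ be the Casimir element and $\gamma=\sum E_{ij}\otimes E_{ji}$. On $M\otimes N\otimes V^{\otimes k}$, let $t_\sigma$ permute the copies of $V$. Let $X_i$ be $\gamma$ acting on $M$ and the $i$th copy of $V$, and define $Y_i$ likewise with $N$. The representation $\Phi$ of $\mathcal G_k$ in [Da, Theorem 2.1] sends $t_\sigma$ to $t_\sigma$, sends $z_0$ to $\gamma_{M,N}$, and has
$$\Phi(x_i)=\tfrac n2+X_i+\sum_{j<i}t_{(j\,i)},\quad \Phi(y_i)=\tfrac n2+Y_i+\sum_{j<i}t_{(j\,i)},\quad \Phi(z_i)=n+X_i+Y_i+\sum_{j<i}t_{(j\,i)}.$$

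For $|\lambda|=|\alpha|+|\beta|+k$, let $\mathcal L^\lambda=\mathcal L(\alpha,\beta;\lambda)$ be the space of highest weight vectors of weight $\lambda$. On this space
$$z_0+\dots+z_k\quad\text{acts by}\quad \tfrac12(\kappa_{L(\lambda)}-\kappa_M-\kappa_N+kn).\tag{2.1}$$
So the image $\mathcal A\subseteq\operatorname{End}\mathcal L^\lambda$ of $\mathcal G_k$ is generated by the $t_{(i\,j)}$, $X_i$ and $Y_i$. These are self-adjoint for the usual Hermitian form, so $\mathcal A$ is semisimple.

Tensoring $M$ or $N$ with a power of the determinant changes the generators only by scalars. We may therefore assume, when convenient, that $\alpha,\beta,\lambda$ are partitions. For the same reason, the results apply to $\mathfrak{sl}_n$.

### 2.2. Horn triples

Let $I=\{i_1<\dots<i_r\}\subseteq\{1,\dots,n\}$ have complement $I^c=\{i_1'<\dots<i'_{n-r}\}$. Define
$$\tau(I)=(n-r+j-i_j)_{j\le r},\qquad \alpha_I=(\alpha_{i_j})_{j\le r},\qquad \alpha^I=(\alpha_{i'_j}-i'_j+j)_{j\le n-r}.$$
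Thus $\alpha^I$ is the dominant weight of $\mathfrak{gl}_{n-r}$ obtained by deleting the rows in $I$ and sliding the other rows up along their diagonals.

A *Horn triple* of size $r$, with $0\le r\le n$, is a triple $(I,J,K)$ of $r$-element subsets such that $c^{\tau(K)}_{\tau(I),\tau(J)}\ne0$. The theorem of Klyachko and Knutson–Tao, in the form given in [Be1, Theorem 0.1], says that $\mathcal L(\alpha,\beta;\lambda)\neq0$ if and only if
$$|\lambda_K|\ge|\alpha_I|+|\beta_J|\quad\text{for every Horn triple }(I,J,K).\tag{2.2}$$
This also holds for $k=0$. Call a Horn triple *tight* if (2.2) is an equality. Call $(\alpha,\beta;\lambda)$ *strict* if only the empty triple is tight.

**Theorem 2.1.** *Suppose $\mathcal L^\lambda\ne0$.*

(a) *There is a unique tight Horn triple $(I,J,K)$ of largest size $r$, and $r<n$.*

(b) *The reduced triple $(\alpha^I,\beta^J;\lambda^K)$ is strict. Its multiplicity space $D^\lambda=\mathcal L(\alpha^I,\beta^J;\lambda^K)$ for $\mathfrak{gl}_{n-r}$ is simple under the operators $t_\sigma,X_i,Y_i$.*

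(c) *There is an isomorphism intertwining these operators,*
$$\mathcal L^\lambda\cong (D^\lambda)^{\oplus m_\lambda},\qquad\text{where}\quad m_\lambda=c^{\lambda_K}_{\alpha_I,\beta_J}.$$

*In particular, $\mathcal L^\lambda$ is a simple $\mathcal G_k$-module if and only if $c^{\lambda_K}_{\alpha_I,\beta_J}=1$.*

The coefficient is $1$ when $r=0$. We regard $D^\lambda$ as a $\mathcal G_k$-module through (c). The proof is completed in Section 5.

**Example 2.2.** Take $n=4$, $k=1$, $\alpha=\beta=(3,1,1,0)$ and $\lambda=(4,3,3,1)$. The Horn triple with $I=J=\{1,3,4\}$ and $K=\{1,2,4\}$ is tight. The reduced triple is $((0),(0);(1))$, and $m_\lambda=c^{(4,3,1)}_{(3,1),(3,1)}=2$. So $\mathcal L^\lambda$ is two-dimensional, and $X_1=Y_1=0$ on it.

## 3. Tensor space as a module for the Bethe algebra

### 3.1. Preliminaries on the Gaudin model

Assume $\mathcal L^\lambda\ne0$. Fix $d>n+\lambda_1$, and consider the Grassmannian of $n$-dimensional spaces $U$ of polynomials in $u$ of degree less than $d$. Order of vanishing at a point of $\mathbb P^1$ defines the *osculating flag* at that point. Let
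$$\Omega=\Omega_\alpha(0)\cap\Omega_\beta(1)\cap\Omega_{\lambda^\vee}(\infty)$$
be the scheme-theoretic intersection of Schubert varieties, where $\lambda^\vee$ is the complement of $\lambda$ in the $n\times(d-n)$ rectangle. On the three open cells, $U$ has orders $\alpha_i+n-i$ at $0$, orders $\beta_i+n-i$ at $1$, and degrees $\lambda_i+n-i$, respectively. Since $\mathcal L^\lambda\neq 0$, the product of the three Schubert classes is nonzero.

The Wronskian of $U\in\Omega$ is $u^{|\alpha|}(u-1)^{|\beta|}g_U(u)$ with $\deg g_U\le k$. The map $g:\Omega\to\mathbb P^k$ is a linear projection of the Plücker embedding, so it is finite. Schubert varieties are normal and Cohen–Macaulay. Hence $\Omega$ is Cohen–Macaulay of pure dimension $k$.

Let $C$ be the set of $k$-tuples $p$ of distinct points in $\mathbb C\setminus\{0,1\}$. Let $\Omega^\circ\subset\Omega$ be the dense open set where $g_U=\prod(u-p_i)$ for some $p\in C$. Write $\partial=d/du$, and let $\mathcal D_U$ be the monic differential operator with kernel $U$.

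For $p\in C$, the universal differential operator is the row determinant
$$\mathcal D_p=\operatorname{rdet}\big(\delta_{ij}\partial-e_{ji}(u)\big),\qquad e_{ij}(u)=\frac{E_{ij}^M}{u}+\frac{E^N_{ij}}{u-1}+\sum_{s=1}^k\frac{E_{ij}^{(s)}}{u-p_s}.$$
Let $\mathcal D_\emptyset$ be the operator obtained by omitting the last sum. We use the following results.

- **(B1)** The coefficients of $\mathcal D_p$ commute with each other and with $\mathfrak g$. Their joint eigenspaces in $\mathcal L^\lambda$ are lines. These lines correspond bijectively to the points $U\in\Omega$ with $g_U=\prod(u-p_i)$, by the rule $\mathcal D_pv=\mathcal D_Uv$ [MTV1, §§2, 6].
- **(B2)** Schubert cells for osculating flags at distinct points of $\mathbb{RP}^1$, with codimensions summing to $n(d-n)$, meet transversally [MTV1, §6].
- **(B3)** On $V^{\otimes\ell}$ with arbitrary points $q_1,\dots,q_\ell$, the universal operator is
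$$\sum_{T\subseteq\{1,\dots,\ell\}}(-1)^{|T|}\,\epsilon_T\,w_T\,\partial^{\,n-|T|},\qquad \epsilon_T=\sum_{\sigma\in S_T}\operatorname{sgn}(\sigma)\sigma,\quad w_T=\prod_{s\in T}\frac1{u-q_s}$$
[MTV2, Theorem 3.2].

Embed $M\subseteq V^{\otimes|\alpha|}$ and $N\subseteq V^{\otimes|\beta|}$, placing these factors at $0$ and $1$. Then (B3) computes $\mathcal D_p$. It shows that the coefficients are self-adjoint for real $p$ and $u$. By taking residues of the coefficient of $\partial^{n-2}$, we also see that $\mathcal D_p$ commutes with
$$H_i(p)=\frac{X_i}{p_i}+\frac{Y_i}{p_i-1}+\sum_{j\ne i}\frac{t_{(i\,j)}}{p_i-p_j}.$$
As $p$ ranges over the real points of $C$, the $H_i(p)$ generate $\mathcal A$.

**Lemma 3.1.** *The varieties $\Omega$ and $\Omega^\circ$ have the same number of connected components as the corresponding intersection for three general flags.*

*Proof.* Suppose the binary form $g_U$ has only real roots, and at most a simple root at each of $0,1,\infty$. In each of the three Schubert varieties, $U$ then lies in a cell of codimension at most one. By normality, $U$ is a smooth point of each. Apply (B2) to the cells containing $U$ at all the roots of its Wronskian. It follows that $\Omega$ is smooth at $U$.

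Such forms are Zariski dense in $\mathbb P^k$, and in every component of the hypersurface $\mathbb P^k\setminus g(\Omega^\circ)$. Since $g$ is finite, $\Omega$ is generically reduced, hence reduced. Moreover, $\operatorname{Sing}(\Omega)\setminus\Omega^\circ$ has codimension at least two. Removing this set does not change the number of connected components, because $\Omega$ is Cohen–Macaulay. The remaining points outside $\Omega^\circ$ are smooth and nowhere dense, so removing them does not change it either.

Now vary the three flags. The total space of the family is a bundle over the Grassmannian whose fiber is a product of Schubert varieties in flag varieties. It is therefore irreducible, normal and Cohen–Macaulay. So the family is flat where its fibers have dimension $k$. In a proper flat family with reduced fibers, the number of connected components is locally constant [EGA, 15.5.7]. ∎

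### 3.2. The length of a multiplicity space

Let $\Psi=\mathbb C(u)((\partial^{-1}))$ be the skew field of pseudodifferential operators, and let $\Psi_{<0}$ consist of those of negative order. The next identity is a version of Cramer's rule for Manin matrices (compare [CFR]).

**Lemma 3.2.** *On $\mathcal L^\lambda$ we have $\mathcal D_p=B_p\mathcal D_\emptyset$. Here $B_p=B_{p,k}\cdots B_{p,1}$ lies in $1+\mathcal A\otimes\Psi_{<0}$, with*
$$B_{p,i}=1-\frac1{u-p_i}\Big(\partial-\frac{X_i}u-\frac{Y_i}{u-1}-\sum_{j<i}\frac{t_{(j\,i)}}{u-p_j}\Big)^{-1}.$$

*Proof.* It suffices to adjoin one factor, labeled $*$, to $V^{\otimes\ell}$. Put $w_s=(u-q_s)^{-1}$. By (B3), the universal operator changes from $\mathcal D$ to $\mathcal D-w_*\mathcal R$, where
$$\mathcal R=\sum_T(-1)^{|T|}\epsilon_{T\cup*}\,w_T\,\partial^{\,n-1-|T|}.$$
We must show that $\big(\partial-\sum_s w_s\,(s\ *)\big)\mathcal R=\mathcal D$.

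For $s\in T$ we have $w_s'=-w_s^2$ and $(s\ *)\epsilon_{T\cup*}=-\epsilon_{T\cup*}$. Thus the terms containing a square $w_s^2$ cancel. In the remaining terms, the coefficient of $(-1)^{|T|}w_T\partial^{n-|T|}$ is
$$\epsilon_{T\cup*}+\sum_{s\in T}(s\ *)\,\epsilon_{(T\setminus s)\cup*}=\epsilon_{T\cup*}+\epsilon_T\sum_{s\in T}(s\ *)=\epsilon_T.\qquad∎$$

**Theorem 3.3.** *The length of the $\mathcal G_k$-module $\mathcal L^\lambda$ is the number of connected components of $\Omega$.*

*Proof.* By Lemma 3.1 we may count the components of $\Omega^\circ$.

**Part 1: There are at least as many components as simple summands.** Let $\mathcal A'$ be the commutant of $\mathcal A$ in $\operatorname{End}\mathcal L^\lambda$.

**Claim 1.** *We have $\mathcal D_p=G_pF\partial^n$, where $G_p\in1+\mathcal A\otimes\Psi_{<0}$, and where $F\in1+\mathcal A'\otimes\Psi_{<0}$ is independent of $p$.*

*Proof.* Put $\theta(a)=\mathcal D_\emptyset a\mathcal D_\emptyset^{-1}$. Since $H_i(p)$ commutes with $\mathcal D_p$, Lemma 3.2 gives
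$$\theta(H_i(p))=B_p^{-1}H_i(p)B_p.\tag{3.1}$$
The $H_i(p)$ generate $\mathcal A$, so $\theta(a)\in a+\mathcal A\otimes\Psi_{<0}$ for all $a\in\mathcal A$.

Choose matrix units $e^b_{ij}$ for the simple factors of $\mathcal A$, indexed by $b$, and set
$$G=\sum_{b,j}\theta(e^b_{j1})\,e^b_{1j}.$$
Then $G\in1+\mathcal A\otimes\Psi_{<0}$ and $\theta(a)G=Ga$. Hence $F=G^{-1}\mathcal D_\emptyset\partial^{-n}$ commutes with $\mathcal A$. Take $G_p=B_pG$.

**Claim 2.** *The coefficients of $F$ commute with each other.*

*Proof.* Restrict to an isotypic component $D\otimes W$, so that $G_p$ acts on $D$ and $F$ acts on $W$. Write $G^u,F^u$ and $G^v,F^v$ for copies of $G_p,F$ in two independent variables. We compute over $\mathbb C(u,v)[[\partial_u^{-1},\partial_v^{-1}]]$.

By (B1), $G^uF^u$ commutes with $G^vF^v$. Also $G^u$ commutes with $F^v$, and $G^v$ commutes with $F^u$. Therefore
$$(G^vG^u)^{-1}G^uG^v=F^vF^u(F^uF^v)^{-1}.$$
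The left side acts on $D$ alone and the right side on $W$ alone, so both equal a scalar series $c$. Take the trace over $W$ in
$$F^vF^u-F^uF^v=(c-1)F^uF^v.$$
The left side has trace zero, because the entries of $F^u$ commute with those of $F^v$. The series $\operatorname{tr}(F^uF^v)=\dim W+\cdots$ is invertible. So $c=1$, which proves the claim.

The coefficients of $F$ thus preserve a complete flag in each $W$. This gives a composition series of $\mathcal L^\lambda$ stable under every $\mathcal D_p$. The orthogonal complements of its terms are stable under $\mathcal A$ and under $\mathcal D_p$ for real $p$, hence for all $p$. We obtain
$$\mathcal L^\lambda=\mathcal L_1\oplus\dots\oplus\mathcal L_m,$$
where each $\mathcal L_j$ is a simple $\mathcal A$-module stable under every $\mathcal D_p$.

Let $\Omega_j^\circ$ be the set of $U\in\Omega^\circ$ whose eigenline meets $\mathcal L_j$ nontrivially. This does not depend on the ordering of $p$, since the $t_\sigma$ preserve $\mathcal L_j$. The sets $\Omega^\circ_j$ are nonempty, and they are closed because they are defined by rank conditions. They partition $\Omega^\circ$, because the joint eigenspaces are lines. So there are at least $m$ components.

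**Part 2: There are at least as many simple summands as components.** Send $U\in\Omega^\circ$ to $g_U$ together with the coefficients of the polynomial differential operator $\operatorname{Wr}(U)\mathcal D_U$. This is a finite injective map into the product of $C/S_k$ with an affine space. For each connected component of $\Omega^\circ$, choose a regular function on this product that is $1$ on the image of that component and $0$ on the images of the others.

Substitute into this function the commuting coefficients of $u^{|\alpha|}(u-1)^{|\beta|}\prod(u-p_i)\,\mathcal D_p$. The result is a rational function $e(p)\in\operatorname{End}\mathcal L^\lambda$, with poles only on the hyperplanes $p_i=0$, $p_i=1$ and $p_i=p_j$.

For real $p\in C$, the operator $e(p)$ is the orthogonal projection onto the span of the eigenlines belonging to the chosen component. It is therefore bounded on real points. Boundedness excludes poles along real hyperplanes, and a polynomial bounded on $\mathbb R^k$ is constant. So $e(p)$ is a constant idempotent.

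This idempotent commutes with all $H_i(p)$, hence with $\mathcal A$. It is nonzero, since every component surjects onto $C/S_k$. Different components give orthogonal idempotents, and the inequality follows. ∎

## 4. Connected components of Schubert intersections

### 4.1. Preliminaries on quivers

Fix a quiver without oriented cycles, and let $R(\mathbf a)$ be its space of representations of dimension vector $\mathbf a$. For representations $U$ and $Q$, the spaces $\operatorname{Hom}(U,Q)$ and $\operatorname{Ext}(U,Q)$ are the kernel and cokernel of
$$d_{U,Q}:\bigoplus_x\operatorname{Hom}(U_x,Q_x)\to\bigoplus_{x\to y}\operatorname{Hom}(U_x,Q_y),\qquad \phi\mapsto Q\phi-\phi U.$$
We call elements of the target *cochains*. The Euler form $\langle U,Q\rangle=\dim\operatorname{Hom}-\dim\operatorname{Ext}$ depends only on dimension vectors. If $U'$ is a subrepresentation of $U$ and $Q'$ is a quotient of $Q$, then $\operatorname{Ext}(U,Q)$ surjects onto $\operatorname{Ext}(U',Q')$.

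Let $\mathcal X(\mathbf a,\mathbf b)$ be the variety of pairs consisting of $E\in R(\mathbf a+\mathbf b)$ and a subrepresentation $U$ of dimension $\mathbf a$. It is a vector bundle over a product of Grassmannians. The projection $\pi:\mathcal X(\mathbf a,\mathbf b)\to R(\mathbf a+\mathbf b)$ is proper, and its fibers are the quiver Grassmannians.

Write $E=\left(\begin{smallmatrix}U&\eta\\0&Q\end{smallmatrix}\right)$. Differentiating conjugation by $\left(\begin{smallmatrix}1&0\\\phi&1\end{smallmatrix}\right)$ gives
$$\operatorname{coker}d\pi=\operatorname{Ext}(U,Q),\qquad \ker d\pi=\operatorname{Hom}(U,Q),\tag{4.1}$$
where $\phi\in\ker d\pi$ moves $(U,Q)$ in the direction $(\eta\phi,-\phi\eta)$.

Call $(\mathbf a,\mathbf b)$ *unobstructed* if $\operatorname{Ext}(U,Q)=0$ for general $(U,Q)$. By (4.1), this means that $\pi$ is surjective. We use two known results.

- **(Q1)** Suppose $(\mathbf a,\mathbf b)$ is unobstructed, and a general morphism between general $U$ and $Q$ has rank vector $\mathbf c$. Then $\langle\mathbf a-\mathbf c,\mathbf b-\mathbf c\rangle=0$ [Sc, Theorem 5.2].
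- **(Q2)** Suppose $\langle\mathbf a,\mathbf b\rangle=0$, and let $\mathbf a\circ\mathbf b$ be the number of points in a general fiber of $\pi$. Then $\mathbf a\circ\mathbf b$ is the dimension of the span of the functions $U\mapsto\det d_{U,Q}$, as $Q$ ranges over $R(\mathbf b)$ [DSW, Theorem 1 and §6].

Let $(\mathbf a,\mathbf b)$ be unobstructed and $(U,Q)$ general. Every subrepresentation $U'\subseteq U$ satisfies $\langle U',\mathbf b\rangle=\dim\operatorname{Hom}(U',Q)\ge0$. Call $U'$ *tight* if this number is zero. A sum of tight subrepresentations is tight, so there is a largest one, $U_0$. Put $\mathbf a_0=\dim U_0$ and $\mathbf a_1=\mathbf a-\mathbf a_0$.

Since $U_0$ is the only subrepresentation of its dimension, $\mathcal X(\mathbf a_0,\mathbf a_1)\to R(\mathbf a)$ is birational. Consequently,
$$U/U_0\text{ is general},\qquad \operatorname{Hom}(U_0,U/U_0)=0,\qquad\langle\mathbf a_0,\mathbf a_1\rangle=0,\qquad \mathbf a_0\circ\mathbf a_1=1.\tag{4.2}$$
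The long exact sequence shows that $(\mathbf a_1,\mathbf b)$ is unobstructed. By maximality, $U/U_0$ has no nonzero tight subrepresentation.

### 4.2. General quiver Grassmannians

**Theorem 4.1.** *If $(\mathbf a,\mathbf b)$ is unobstructed, then a general fiber of $\pi$ has exactly $\mathbf a_0\circ\mathbf b$ connected components.*

The proof needs two lemmas. The induction on kernels in the first follows a method of Schofield [Sc] and Belkale [Be1]. The use of a ramification divisor in the second is modeled on Belkale's proof of Fulton's conjecture [Be2].

**Lemma 4.2.** *Let $(\mathbf a,\mathbf b)$ be unobstructed, and let $f$ be a nonconstant $GL(\mathbf a)$-invariant rational function on $R(\mathbf a)$. Suppose that the differential of $(E,U)\mapsto f(U)$ vanishes on $\ker d\pi$ at a general point. Then $\mathbf a_0\ne0$.*

*Proof.* We induct on the total dimension of $\mathbf a$, which is positive because $f$ is nonconstant. Let $\mathbf c$ be as in (Q1). If $\mathbf c=0$, then $U$ itself is tight. Assume $\mathbf c\ne0$.

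The triples $(U,Q,\phi)$ with $\phi$ of rank $\mathbf c$ form an irreducible variety. Up to change of basis, they are given by
$$U=\begin{pmatrix}U'&\zeta\\0&Z\end{pmatrix},\qquad Q=\begin{pmatrix}Z&\zeta'\\0&Q'\end{pmatrix},\qquad \phi:U\twoheadrightarrow Z\hookrightarrow Q.$$
By the choice of $\mathbf c$, general values of the five blocks give a general pair $(U,Q)$ with a general morphism. Put $\mathbf a'=\mathbf a-\mathbf c$ and $\mathbf b'=\mathbf b-\mathbf c$. Then $(\mathbf a',\mathbf c)$ and $(\mathbf c,\mathbf b')$ are unobstructed. Also $\operatorname{Ext}(U',Q')=0$, so (Q1) gives $\operatorname{Hom}(U',Q')=0$.

By (4.1), $df_U(\eta\phi)=0$ for every $\eta$. The products $\eta\phi$ are exactly the cochains vanishing on $U'$. Thus $f(U)$ is independent of $\zeta$ and $Z$, and we can write $f(U)=f'(U')$. The function $f'$ is nonconstant and invariant. On $\mathcal X(\mathbf a',\mathbf c)$ it is the pullback of $f$, so it satisfies the hypothesis of the lemma for $(\mathbf a',\mathbf c)$. By induction, there is a nonzero $U_1\subseteq U'$ with $\operatorname{Hom}(U_1,Z)=0$.

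Choose $U_2$ minimal subject to $U_1\subseteq U_2\subseteq U'$ and $\operatorname{Hom}(U_2,Q')=0$. Suppose $\psi:U_2\to Z$ is nonzero. Then $\ker\psi\supseteq U_1$. Moreover $\operatorname{Ext}(\operatorname{im}\psi,Q')=0$, because $\operatorname{Ext}(Z,Q')=0$. The exact sequence
$$\operatorname{Hom}(U_2,Q')\to\operatorname{Hom}(\ker\psi,Q')\to\operatorname{Ext}(\operatorname{im}\psi,Q')$$
then contradicts minimality. So $\operatorname{Hom}(U_2,Z)=0$, and hence $\operatorname{Hom}(U_2,Q)=0$. Thus $U_2$ is a nonzero tight subrepresentation. ∎

**Lemma 4.3.** *If $(\mathbf a,\mathbf b)$ is unobstructed and $\mathbf a_0=0$, then a general fiber of $\pi$ is connected.*

*Proof.* Suppose that it is disconnected. We construct a function as in Lemma 4.2.

**Claim 1.** *There is an irreducible semi-invariant polynomial $h$ on $R(\mathbf a)\times R(\mathbf b)$ with these properties:*

(i) *Its zero set is a component of the locus $\operatorname{Ext}(U,Q)\ne0$.*

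(ii) *At a general zero of $h$, we have $\dim\operatorname{Ext}(U,Q)=1$, and $dh(\eta\phi,-\phi\eta)\ne0$ for some $\eta$ and some $\phi\in\operatorname{Hom}(U,Q)$.*

*Proof.* The Stein factorization of $\pi$ gives a normal irreducible finite cover of $R(\mathbf a+\mathbf b)$ of degree greater than one. Affine space is simply connected. By purity of the branch locus, the cover ramifies along a prime divisor. Choose a prime divisor $\Theta\subset\mathcal X(\mathbf a,\mathbf b)$ dominating it.

Then $\pi(\Theta)$ is a hypersurface, and the pullback of its equation vanishes to order at least two along $\Theta$. So $d\pi$ is not surjective at a general point of $\Theta$. By generic smoothness, $d\pi$ maps the tangent space of $\Theta$ onto that of $\pi(\Theta)$. Hence $d\pi$ has corank one, and its kernel is not tangent to $\Theta$.

By (4.1), $\Theta$ is a component of the locus $\operatorname{Ext}(U,E/U)\ne0$. It is therefore cut out by an irreducible semi-invariant $h(U,Q)$. The last two statements about $d\pi$ give (ii).

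**Claim 2.** *The polynomial $h$ involves both $U$ and $Q$.*

*Proof.* Take $U,Q,\phi,\eta$ as in (ii), and suppose $h$ is independent of $Q$. Then $d_{U,Q}$ has locally constant rank as $Q$ varies. Differentiating shows that $\dot Q\phi\in\operatorname{im}d_{U,Q}$ for every $\dot Q\in R(\mathbf b)$. The products $\dot Q\phi$ are exactly the cochains vanishing on $U'=\ker\phi$. Thus $\operatorname{Ext}(U,Q)\to\operatorname{Ext}(U',Q)$ is injective, and $\operatorname{Ext}(U',Q)\ne0$.

Every representation $U+t\eta\phi$ contains $U'$. Hence $\operatorname{Ext}(U+t\eta\phi,Q)\neq0$ for all $t$. Near our general point, the locus $\operatorname{Ext}\neq0$ is the zero set of $h$. So $h$ vanishes along this line, contradicting (ii).

If $h$ is independent of $U$, the dual argument applies. It gives $\operatorname{Ext}(U,\operatorname{coker}\phi)\ne0$, and every $Q-t\phi\eta$ has $\operatorname{coker}\phi$ as a quotient. This proves the claim.

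Since $h$ is irreducible, it is not a product of a function of $U$ and a function of $Q$. We can therefore choose $Q_1,Q_2$ so that
$$f(U)=h(U,Q_1)/h(U,Q_2)$$
is a nonconstant invariant rational function. Choose $U_1$ with $h(U_1,\cdot)\not\equiv0$. For $i=1,2$, the function
$$\frac{h(U,Q_i)\,h(U_1,Q)}{h(U,Q)}$$
is invariant under changes of basis in $U$ and $Q$. It is thus a regular function on $\mathcal X(\mathbf a,\mathbf b)\setminus\Theta$.

A general fiber of $\pi$ is smooth, projective and disjoint from $\Theta$. Both functions are therefore locally constant on it. Their ratio is $f$, so Lemma 4.2 gives $\mathbf a_0\ne0$, a contradiction. ∎

*Proof of Theorem 4.1.* General fibers are smooth, so we may count irreducible components. By (4.2), the variety of chains $U_0\subseteq U\subseteq E$ is birational to $\mathcal X(\mathbf a,\mathbf b)$. It also maps to $\mathcal X(\mathbf a_0,\mathbf a_1+\mathbf b)$ by forgetting $U$. The general fiber of this map is a general quiver Grassmannian for $(\mathbf a_1,\mathbf b)$, which is nonempty and irreducible by Lemma 4.3. Since $\langle\mathbf a_0,\mathbf a_1+\mathbf b\rangle=0$, the number of components is $\mathbf a_0\circ(\mathbf a_1+\mathbf b)$.

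Because $(\mathbf a_1,\mathbf b)$ is unobstructed, every $Y\in R(\mathbf a_1+\mathbf b)$ has a subrepresentation $U_1$ of dimension $\mathbf a_1$. As functions on $R(\mathbf a_0)$,
$$\det d_{\,\cdot,Y}=(\text{nonzero constant})\cdot\det d_{\,\cdot,U_1}\,\det d_{\,\cdot,Y/U_1}.$$
By (Q2) and (4.2), the functions $\det d_{\,\cdot,U_1}$ span a line. Applying (Q2) again gives $\mathbf a_0\circ(\mathbf a_1+\mathbf b)=\mathbf a_0\circ\mathbf b$. ∎

### 4.3. The triple flag quiver

**Proposition 4.4.** *Suppose $\mathcal L^\lambda\ne0$. There is a unique tight Horn triple $(I,J,K)$ of largest size. The triple $(\alpha^I,\beta^J;\lambda^K)$ is strict, and $\Omega$ has $c^{\lambda_K}_{\alpha_I,\beta_J}$ connected components.*

*Proof.* Take the star quiver with three arms directed toward the center, and let $\mathbf a+\mathbf b$ be $1,2,\dots,d$ along each arm. A general representation is a triple of complete flags in $\mathbb C^d$. Let $\mathbf a$ record the dimensions of the intersections of these flags with a space $U$ in the open cells for $\alpha,\beta,\lambda^\vee$.

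Over the representations with injective arrows, $\mathcal X(\mathbf a,\mathbf b)$ maps properly and birationally to the normal family of Schubert intersections. This map has connected fibers by Zariski's main theorem. Hence $(\mathbf a,\mathbf b)$ is unobstructed. By Lemma 3.1 and Theorem 4.1, $\Omega$ has $\mathbf a_0\circ\mathbf b$ connected components.

A general $U\in R(\mathbf a)$ is a triple of general flags in $\mathbb C^n$, with repeated terms. Its jumps in dimension are indexed by the rows of $\alpha,\beta,\lambda$. Rows occur in increasing order on the first two arms and in decreasing order on the third. A subspace $U'$, with its induced filtrations, has a *position* $(I,J,K)$ recording its jumps. By Kleiman transversality, every Horn triple occurs as a position.

For two such filtered spaces $A$ and $B$, the Euler form is
$$\langle A,B\rangle=\dim A\,\dim B-\#\{\text{pairs of a jump of }A\text{ and a later jump of }B\text{ on the same arm}\}.\tag{4.3}$$
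The jump of $U$ in row $i$ is followed by $\alpha_i$, $\beta_i$ or $d-n-\lambda_i$ jumps of $\mathbf b$, according to the arm. So
$$\langle U',\mathbf b\rangle=|\lambda_K|-|\alpha_I|-|\beta_J|.\tag{4.4}$$

Enlarging a subrepresentation along the arms cannot increase $\langle\,\cdot\,,\mathbf b\rangle$. Thus $U_0$ carries the induced filtrations. Let $(I,J,K)$ be its position. Since $U_0$ is the only subspace in this position, $c^{\tau(K)}_{\tau(I),\tau(J)}=1$. Every tight Horn triple is the position of a subspace of $U_0$, by (4.4). This proves uniqueness.

Put $r=|I|$. A general representation of dimension $\mathbf a_0+\mathbf b$ is a triple of general flags in $\mathbb C^{r+d-n}$. Its subrepresentations of dimension $\mathbf a_0$ are the points of the Schubert intersection for $\alpha_I,\beta_J,(\lambda_K)^\vee$. Hence $\mathbf a_0\circ\mathbf b=c^{\lambda_K}_{\alpha_I,\beta_J}$.

Finally, let $(I',J',K')$ be a nonempty Horn triple for $n-r$. By (4.2), it is the position of a subspace $U'\subseteq U/U_0$. In passing from $\alpha_{I^c}$ to $\alpha^I$, each row is shortened by the number of deleted rows above it. So (4.3) and (4.4) give
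$$|(\lambda^K)_{K'}|-|(\alpha^I)_{I'}|-|(\beta^J)_{J'}|=\langle U',\mathbf b\rangle-\langle U_0,U'\rangle.$$
We have $\langle U',\mathbf b\rangle>0$ by maximality of $U_0$. We have $\langle U_0,U'\rangle\le0$ because $\operatorname{Hom}(U_0,U/U_0)=0$. Thus the reduced triple is strict. ∎

## 5. Simple constituents of tensor space

It remains to identify the simple summands. The next proof combines the relation between Lie algebra cohomology and Schubert calculus, due to Kostant and to Belkale and Kumar [BK], with the restriction argument used by Roth [Ro].

**Proposition 5.1.** *Let $(I,J,K)$ be a tight Horn triple of size $r$. For some vector space $W$, there is a surjection*
$$\mathcal L(\alpha^I,\beta^J;\lambda^K)\otimes W\longrightarrow\mathcal L^\lambda$$
*intertwining $t_\sigma$, $X_i$ and $Y_i$, which act on the first factor of the source.*

*Proof.* Write $V=V'\oplus V''$, where $V'$ is spanned by the first $n-r$ basis vectors and $V''$ by the rest. Put $L=GL(V')\times GL(V'')$, with Lie algebra $\mathfrak l$, and put $\mathfrak u=\operatorname{Hom}(V'',V')$. Let $\mathfrak b$ be the upper triangular Borel subalgebra. Let $w_I$ be the permutation matrix with $w_I\mu=(\mu_{I^c},\mu_I)$.

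Kostant's theorem [Ko] says that
$$H^*(\mathfrak u,L(\mu))=\bigoplus_{|I|=r}H_I(\mu),$$
where $H_I(\mu)$ is the simple $\mathfrak l$-module of highest weight
$$w_I(\mu+\rho)-\rho=(\mu^I,\ \mu_I+\tau(I)).$$
This weight has multiplicity one in $\bigwedge\mathfrak u^*\otimes L(\mu)$, and its weight space is spanned by the cocycle $\omega_I\otimes w_Iv_\mu^+$. Here $\omega_I$ is the wedge of the duals of the root vectors of $\mathfrak u$ outside $w_I\mathfrak bw_I^{-1}$.

Since $H^0(\mathfrak u,V)=V'$, the cup product gives an $\mathfrak l$-map
$$H_I(\alpha)\otimes H_J(\beta)\otimes V'^{\otimes k}\to H^*(\mathfrak u,M\otimes N\otimes V^{\otimes k}).\tag{5.1}$$
Take highest weight vectors of weight $(\lambda^K,\lambda_K+\tau(K))$. The target becomes $\mathcal L^\lambda$. The source becomes $\mathcal L(\alpha^I,\beta^J;\lambda^K)\otimes W$, where $W$ is a multiplicity space for $\mathfrak{gl}_r$.

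**Claim 1.** *The resulting map intertwines $t_\sigma$, $X_i$ and $Y_i$.*

*Proof.* This is clear for $t_\sigma$. Kostant's formula for the weights shows that $\kappa$ acts on $\mathfrak u$-cohomology as the Casimir element of $\mathfrak l$ plus a fixed central element of $\mathfrak l$. That central element cancels from
$$2\gamma=\Delta(\kappa)-\kappa\otimes1-1\otimes\kappa.$$
By naturality, the cup product therefore intertwines the operators $\gamma$ for $\mathfrak l$ and for $\mathfrak g$. Since $\mathfrak{gl}_r$ kills $V'$, the operators $X_i,Y_i$ for $\mathfrak l$ are those for $\mathfrak{gl}_{n-r}$.

**Claim 2.** *The resulting map is surjective.*

*Proof.* The dual of $\mathcal L^\lambda$ consists of the $\mathfrak g$-maps $s:M\otimes N\otimes V^{\otimes k}\to L(\lambda)$. For $s\ne0$, we must show that the composite of (5.1) with $s$ has a nonzero component in $H_K(\lambda)$.

Let $\xi\in L(\lambda)^*$ be a lowest weight vector. For general $g_1,g_2,g_3\in GL_n$ and $y\in V^{\otimes k}$,
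$$\big\langle s(g_1v_\alpha^+\otimes g_2v_\beta^+\otimes y),\ g_3\xi\big\rangle\ne0.\tag{5.2}$$
Translate the standard flag by $g_1$ and by $g_2$, and the opposite flag by $g_3$. For these general flags, the Schubert cells of position $(I,J,K)$ meet transversally at some $r$-dimensional subspace.

After a common translation, we may assume that this subspace is $V''$. Its stabilizer is $L\bar U$, where $\bar U=1+\operatorname{Hom}(V',V'')$. Changing representatives of the flags and translating once more, we may assume
$$g_1=l_1\bar u_1w_I,\qquad g_2=l_2\bar u_2w_J,\qquad g_3=w_K,\qquad l_i\in L,\ \bar u_i\in\bar U.$$

Grade weights by the sum of their last $r$ coordinates. The Lie algebra of $\bar U$ raises this degree, and $w_K\xi$ pairs only with degree $|\lambda_K|=|\alpha_I|+|\beta_J|$. Thus only the terms of lowest degree contribute to (5.2). It remains nonzero when we omit $\bar u_1,\bar u_2$ and replace $y$ by its component $y_0\in V'^{\otimes k}$.

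The tangent space to the Grassmannian at $V''$ is $\mathfrak u$, and $\bar U$ acts trivially on it. The conormal spaces of the first two cells have top exterior powers spanned by $l_1\omega_I$ and $l_2\omega_J$. The conormal space of the third is spanned by the dual root vectors absent from $\omega_K$. Transversality therefore says that $\omega_K$ has nonzero coefficient in $l_1\omega_I\wedge l_2\omega_J$.

It follows that the cocycle
$$(l_1\omega_I\wedge l_2\omega_J)\otimes s(l_1w_Iv_\alpha^+\otimes l_2w_Jv_\beta^+\otimes y_0)$$
has nonzero coefficient on $\omega_K\otimes w_Kv_\lambda^+$. This weight has multiplicity one in the complex, so the class of the cocycle has a nonzero component in $H_K(\lambda)$. ∎

*Proof of Theorem 2.1.* Proposition 4.4 gives the uniqueness in (a) and the strictness in (b). We have $r<n$ because $k\ge1$. By Theorem 3.3 and Proposition 4.4, $\mathcal L^\lambda$ has length $m_\lambda$.

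Proposition 5.1 shows that $D^\lambda\ne0$. The same length formula, applied to the strict reduced triple, shows that $D^\lambda$ is simple. Finally, Proposition 5.1 expresses $\mathcal L^\lambda$ as a quotient of a sum of copies of $D^\lambda$. This proves (c). ∎

**Proposition 5.2.** *If $\lambda$ and $\mu$ have the same reduced triple and $\kappa_{L(\lambda)}=\kappa_{L(\mu)}$, then $D^\lambda\cong D^\mu$ as $\mathcal G_k$-modules. The converse holds if $\alpha$ or $\beta$ has $n$ distinct parts.*

*Proof.* The first statement follows from Theorem 2.1 and (2.1). For the converse, (2.1) gives equality of the Casimir values. Assume that $\alpha$ has distinct parts; the case of $\beta$ is the same, using the point $1$ in place of $0$.

The two reduced triples are strict, and their first weights have distinct parts. Twist both by the same powers of the determinant to make all the weights partitions. Identify the two simple modules, and let $\mathcal D'_p$ and $\mathcal D''_p$ be their universal operators.

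By (3.1), the factor $G_p$ in Claim 1 of Theorem 3.3 can be taken to be the same for both. The factors $F$ are scalar, by simplicity. Hence $\mathcal D''_p=\mathcal D'_pf$ for a monic $f\in\Psi$ independent of $p$.

Suppose $f$ is not a differential operator. Write the first reduced triple as $(\alpha',\beta';\lambda')$, with rank $n'$ and Schubert intersection $\Omega'$. Consider the left ideal
$$\{B\in\mathbb C(u)[\partial] : Bf\in\mathbb C(u)[\partial]\}.$$
It is proper, and it contains $\mathcal D_U$ for every $U\in\Omega'^\circ$. Since it is principal, these operators have a common right factor of positive order. Thus some nonzero polynomial lies in every $U\in\Omega'^\circ$, and by density in every $U\in\Omega'$. Its order at $0$ is $\alpha'_i+n'-i$ for some $i$.

The weight $\alpha'+\varepsilon_i$ is dominant. By strictness, $(\alpha'+\varepsilon_i,\beta';\lambda')$ satisfies (2.2). Its Schubert intersection is therefore a nonempty subset of $\Omega'$. A general point of that subset contains no polynomial of order $\alpha_i'+n'-i$ at $0$, a contradiction.

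So $f$ is a differential operator. By symmetry, so is $f^{-1}$, and hence $f=1$. The two universal operators now have the same order, and their eigenvalues have the same exponents at $0,1,\infty$. The reduced triples are therefore equal. ∎

**Example 5.3.** The map $\Phi$ need not be surjective, even for rectangles. Take $n=8$, $\alpha=\beta=(4^4)$, and
$$\lambda=(8+k,7,7,4,4,1,1,0),\qquad\mu=(8+k,8,5,5,3,3,0,0).$$
In both cases the largest tight triple has $I=J=K=\{2,\dots,8\}$, and the reduced triple is $((4),(4);(8+k))$. Both multiplicities are $1$, by the rule for products of rectangles [Da, Example 4.2]. The two partitions have the same sum of contents, so their Casimir values agree. Hence $\mathcal L^\lambda\cong\mathcal L^\mu$ as $\mathcal G_k$-modules.

**Corollary 5.4.** *Let $M$ and $N$ be any finite-dimensional simple modules, and let $k\ge1$.*

(a) *The algebra generated by $\Phi(\mathcal G_k)$ and the center of $\mathcal U\mathfrak g$ is*
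$$\bigoplus_\lambda\operatorname{End}(D^\lambda)\otimes\mathrm{id}_{\mathbb C^{m_\lambda}}\ \subseteq\ \operatorname{End}_{\mathfrak g}(M\otimes N\otimes V^{\otimes k}).$$
*It is the full centralizer if and only if every $m_\lambda$ is $1$.*

(b) *Every $m_\lambda$ is $1$ if $M\otimes N$ is multiplicity free, or if $n\le3$.*

(c) *If $\alpha$ or $\beta$ has $n$ distinct parts, then $\Phi(\mathcal G_k)$ has exactly one matrix block $\operatorname{End}(D^\lambda)$ for each pair that occurs of a reduced triple and a Casimir value.*

*Proof.* The center of $\mathcal U\mathfrak g$ separates the $\mathfrak g$-isotypic components, so (a) follows from Theorem 2.1.

For (b), the eigenvalues of $z_1,\dots,z_k$ record the contents of the boxes added along a path from a constituent $\nu$ of $M\otimes N$ to $\lambda$. Given $\lambda$, they determine the path, as in [Da, Lemma 5.1]. The joint eigenspaces in $\mathcal L^\lambda$ therefore have dimensions $c^\nu_{\alpha,\beta}$, and $m_\lambda$ divides each of these. This proves the first case. If $n\le3$, then $r\le2$, and Littlewood–Richardson coefficients in rank at most two are at most $1$.

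Part (c) follows from Proposition 5.2 and semisimplicity. ∎
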